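\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\ld}{\ensuremath{\mathit{LD}}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}

\begin{document}

\title{Dictatorship up to One Object:\\ Weak Strategyproofness in Probabilistic Allocation with Multi-Unit Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study probabilistic allocation when agents rank single objects but receive several. Under unit demand, the probabilistic serial rule is ordinally efficient, envy-free, and weakly strategyproof. We show that under multi-unit demand, ordinal efficiency and weak strategyproofness alone force nearly dictatorial outcomes. If each agent demands $q\ge2$ objects, then at most one agent can be guaranteed even half an object from among her $q$ favorites. For two agents, this constant is optimal. It follows that an efficient and weakly strategyproof rule can treat equals equally if and only if no two agents have the same demand greater than one. This strengthens impossibility theorems of Kojima and of Aziz and Kasajima and answers a question of Aziz. When two agents with $q\ge4$ divide all objects, one of them can always secure any bundle she likes, except for a fraction of one object. We also determine all matroid constraints on bundles under which efficiency, equal treatment, and weak strategyproofness are compatible in every market. All results hold for strict preferences and assume neither neutrality nor non-bossiness.
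\end{abstract}

\section{Introduction}

Lotteries are the standard way of dividing indivisible objects fairly when money cannot be used. A central task for the theory of such lotteries is to determine when fairness and efficiency can be had together with incentives to report preferences truthfully. We address this task for problems in which agents receive more than one object, as when shifts are assigned to employees, players to teams, or heirlooms to siblings.

When everybody receives a single object, there is a well-known compromise. \citet{BM01} showed that no rule is ordinally efficient, treats equals equally, and is strategyproof for all expected utility maximizers. Their \emph{probabilistic serial rule}, however, is efficient, envy-free, and \emph{weakly} strategyproof: no lie yields a lottery that stochastically dominates the truthful one. The rule has since been carried to ever larger classes of problems. The \emph{vigilant eating rule (VER)} of \citet{AB22} covers multi-unit demand and almost any feasibility constraint. It keeps efficiency and, for symmetric convex constraints, equal treatment of equals. It does not keep weak strategyproofness.

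One may hope that a different rule would. After all, weak strategyproofness asks for very little. A lie is deterred as soon as it lowers the probability of a single upper contour set by an arbitrarily small amount. The known impossibility theorems for multi-unit demand leave room for this hope. One of them assumes envy-freeness \citep{Koj09}. The other assumes anonymity and neutrality \citep{AK17}, which fix the allocation at symmetric profiles. Neither says anything about rules that are only approximately fair or that break ties by the names of the objects.

We show that such rules do not help. Without any fairness or symmetry axiom, efficiency and weak strategyproofness already imply that certain conflicts are resolved almost entirely in favor of one agent. In those conflicts, randomization affects only one of the contested objects, no matter how many there are.

\paragraph{Contributions}
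Our main theorem concerns an arbitrary efficient and weakly strategyproof rule, any number of agents, and any two agents whose smaller demand is $k\ge2$. There is a profile at which these two agents have the same $k$ favorite objects and one of them receives less than half an object from this set in expectation (Theorem~\ref{thm:half}). Hence, no constant-factor approximation of envy-freeness is attainable as demands grow. We deduce exactly which demand vectors admit a rule that also treats equals equally (Theorem~\ref{thm:demands}).

We then turn to the structure of these rules. If two agents divide all objects and their demands are at least four, one of them is a dictator up to one object (Theorem~\ref{thm:dictator}). Under lexicographic strategyproofness, she is a dictator outright and the rule never randomizes. For many agents, we exhibit profiles at which \emph{every} efficient and weakly strategyproof rule leaves half of the agents with less than one of their favorite objects (Theorem~\ref{thm:polarized}).

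Finally, we consider constraints. When feasible bundles are the bases of a matroid, the three axioms are compatible in every market if and only if any two bases differ by a single exchange (Theorem~\ref{thm:matroid}). Our method also shows that under unit demand, every efficient rule with equal treatment can be manipulated by a pair of agents. Table~\ref{table:summary} compares these results with earlier ones. We do not settle whether the three axioms are compatible for unit demand with indifferences (see Section~\ref{sec:unit}).

\begin{table}[tb]
\centering\small
\begin{tabular}{llll}
\toprule
Demand & Fairness requirement & Attainable & Source\\
\midrule
unit & \sd-envy-freeness & yes & \citet{BM01}\\
multi-unit & \sd-envy-freeness & no & \citet{Koj09}\\
multi-unit & anonymity and neutrality & no & \citet{AK17}\\
multi-unit & equal treatment of equals & no & Theorem~\ref{thm:demands}\\
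multi-unit & weak \sd-envy-freeness & no & Theorem~\ref{thm:demands}\\
multi-unit & $1/2$ of a favorite object for all & no & Theorem~\ref{thm:half}\\
multi-unit, two agents & $\delta<1/2$ of a favorite object for all & yes & Proposition~\ref{prop:tight}\\
\bottomrule
\end{tabular}
\caption{Fairness that efficient and weakly strategyproof rules can attain when preferences are strict and all agents have the same demand $q$. An agent's favorite objects are her top $q$.}
\label{table:summary}
\end{table}

\section{Related Work}

\paragraph{Probabilistic allocation with multi-unit demand}
\citet{Koj09} extended the probabilistic serial rule to multi-unit demand. He observed that it becomes manipulable and proved that efficiency, envy-freeness, and weak strategyproofness are incompatible. The work closest to ours is that of \citet{Azi14} and \citet{AK17}, who replaced envy-freeness by anonymity and neutrality. By cloning agents, they obtained a second impossibility for group manipulations under unit demand. \citet{Azi14} asked whether neutrality is needed in these two theorems. We show that it is needed in neither, and that anonymity can be weakened to equal treatment of equals in both. We take two devices from this work: cloning agents, and removing agents from a conflict by giving them private favorite objects. \citet{Zha19} proved a related result on group manipulations for ex-post efficiency under different fairness conditions.

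\paragraph{Eating rules under constraints}
For unit demand and strict preferences, weak strategyproofness survives several kinds of constraints. These include the upper quotas of \citet{BCKM13}, matroid constraints on the supply \citep{FSZ18}, and minimum enrollments \citep{ST26}. It is lost under the more general constraints of \citet{ASS20}, \citet{Bal22}, and \citet{AB22}. The last paper also shows that weak strategyproofness conflicts with stability and constrained efficiency. In contrast to stability, our constraints do not depend on the reported preferences.

\paragraph{Dictatorship theorems}
For deterministic allocation of multiple objects, efficiency and strategyproofness lead to dictatorial rules when agents report preferences over bundles \citep{Pap01,KM02,EK03,Hat09}. For more than two agents, these results use a further axiom such as non-bossiness. \citet{Zho91} and \citet{Sch97} proved dictatorship theorems for two-agent exchange economies, and \citet{SW03} ruled out minimum consumption guarantees for any number of agents. Theorems~\ref{thm:half} and~\ref{thm:dictator} are ordinal counterparts of these results. The difference is that stochastic dominance is a very incomplete relation, which weakens both of our axioms. Exact dictatorship is in fact false in our setting.

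\section{The Model}\label{sec:model}

There are $n$ agents $N=\{1,\dots,n\}$ and a set $O$ of $m$ objects. Agent $i$ has a demand $q_i\in\{1,2,\dots\}$, and $\sum_i q_i\le m$. Her preference $\succ_i$ is a linear order on $O$, and a profile lists one preference for each agent.

An \emph{allocation} is a matrix $p\in\mathbb R_+^{N\times O}$ whose $i$th row sums to $q_i$ and whose columns sum to at most $1$. Every allocation can be implemented by a lottery over deterministic allocations that meet the demands. Row $p(i)$ is the \emph{allotment} of agent $i$, and we write $p(i,S)=\sum_{o\in S}p(i,o)$. Agent $i$ \emph{holds} $o$ if $p(i,o)>0$.

For allotments $y$ and $z$, we write $y\succsim_i^{\sd}z$ if
\begin{align*}
\sum_{o'\succsim_i o}y(o')\ \ge\ \sum_{o'\succsim_i o}z(o')\quad\text{for all }o\in O.\tag{stochastic dominance}
\end{align*}
We write $y\succ_i^{\sd}z$ if in addition $y\ne z$. Since preferences are strict, this is the same as one inequality being strict. We write $y\succ_i^{\ld}z$ if $y$ exceeds $z$ on the best object on which they differ. An allocation $p'$ \emph{dominates} $p$ if $p'\ne p$ and $p'(i)\succsim_i^{\sd}p(i)$ for all $i$. An undominated allocation is \emph{\sd-efficient}, or simply \emph{efficient}.

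A \emph{rule} $f$ selects an allocation for every profile. It is \emph{weakly strategyproof} if there are no profile $\succ$, agent $i$, and report $\succ_i'$ with
\begin{align*}
f(\succ_i',\succ_{-i})(i)\ \succ_i^{\sd}\ f(\succ)(i).\tag{manipulation}
\end{align*}
Replacing $\succ_i^{\sd}$ by $\succ_i^{\ld}$ defines \emph{\ld-strategyproofness}. This property is stronger than weak strategyproofness and weaker than strategyproofness for all expected utility maximizers.

Our fairness notions only compare agents $i,j$ with $q_i=q_j$. An allocation $p$ satisfies \emph{equal treatment of equals} if $p(i)=p(j)$ whenever such agents have the same preference. It is \emph{\sd-envy-free} if $p(i)\succsim_i^{\sd}p(j)$ for all such agents, and \emph{weakly \sd-envy-free} if $p(j)\succ_i^{\sd}p(i)$ for no such agents. A rule has one of these properties, or is efficient, if this holds for its outcome at every profile.

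Our negative results extend to models with indifferences or outside options, since one can restrict a rule to strict preferences that rank the outside option last. They use no outside results. Two of our positive results use the following fact. It is due to \citet{BM01} for the basic assignment problem and to \citet[Theorem~1]{ST26} in the form stated here.

\begin{fact}\label{fact:ps}
Suppose that all agents have unit demand and strict preferences, and that each column sum must lie between an integer minimum and an integer capacity. If some allocation meets these bounds, then there is a rule that meets them, is efficient among the allocations that meet them, and is \sd-envy-free and weakly strategyproof.
\end{fact}

\section{Efficient and Weakly Strategyproof Rules}\label{sec:main}

Two allotments are usually incomparable by stochastic dominance, and then weak strategyproofness says nothing. We therefore look for profiles whose efficient allocations lie on a curve along which one agent gains and the other loses. The next example shows how incentives link two such curves.

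\begin{example}\label{ex:four}
Two agents demand two objects each. Consider these preferences.
\[
\begin{array}{lcccc}
\succ_1: & a&x&w&b\\
\succ_2: & x&b&a&w\\
\succ_2': & x&a&b&w
\end{array}
\]
At $(\succ_1,\succ_2)$, efficiency assigns $a$ to agent 1 and $b$ to agent 2. Agent 2 receives some share $\delta$ of $x$ and $1-\delta$ of $w$. At $(\succ_1,\succ_2')$, the curve of efficient allocations is longer. Once agent 2 has all of $x$, she may also receive a share $\mu$ of $a$ in place of $b$.

If the rule stays on the shorter curve at the second profile, it must choose $\delta$ again, since otherwise one of the two types of agent 2 would imitate the other. If it moves to the new part, the cumulative sums of her allotment with respect to $\succ_2$ change from $(\delta,1+\delta,1+\delta,2)$ to $(1,2-\mu,2,2)$. This is a manipulation unless $\mu>1-\delta$. So the rule must either ignore her claim to $a$ or overreact to it.
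\end{example}

\subsection{Paths of Efficient Allocations}\label{sec:paths}

In this subsection, two agents divide a set $D$ of $q_1+q_2$ objects, and $f$ is an efficient and weakly strategyproof rule.

A \emph{path} $\pi$ of length $k\ge1$ consists of a sequence of \emph{steps} $(x_1,w_1),\dots,(x_k,w_k)$ and two sets $E_1,E_2$ with $|E_i|=q_i-k$, such that $E_1$, $E_2$, $C=\{x_1,\dots,x_k\}$, and $W=\{w_1,\dots,w_k\}$ partition $D$. One should think of $C$ as the contested objects and of $W$ as the objects that nobody wants. For $\lambda\in[0,k]$, let
\[
c_j(\lambda)=\min\{1,\max\{0,\lambda-j+1\}\}.
\]
The allocation $p^\pi(\lambda)$ gives agent 2 all of $E_2$, a share $c_j(\lambda)$ of each $x_j$, and a share $1-c_j(\lambda)$ of each $w_j$. Agent 1 receives the rest. As $\lambda$ grows, agent 2 first trades $w_1$ for $x_1$, then $w_2$ for $x_2$, and so on.

A preference of agent $i$ \emph{fits} $\pi$ if its top $q_i$ objects are $E_i\cup C$ and it orders $C\cup W$ as follows.
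\[
\begin{array}{ll}
\text{agent 1:}& x_k\succ_1\dots\succ_1x_1\succ_1w_1\succ_1\dots\succ_1w_k\\
\text{agent 2:}& x_1\succ_2\dots\succ_2x_k\succ_2w_k\succ_2\dots\succ_2w_1
\end{array}
\]
It is \emph{canonical} if it also ranks $E_i$ first and $E_{3-i}$ last. A \emph{$\pi$-profile} consists of two fitting preferences, at least one of which is canonical.

\begin{lemma}\label{lem:value}
For every path $\pi$, there is a number $\lambda(\pi)$ such that $f$ returns $p^\pi(\lambda(\pi))$ at every $\pi$-profile.
\end{lemma}

We call $\lambda(\pi)$ the \emph{value} of $\pi$. A path of length $k+1\ge2$ can be shortened at either end. Its \emph{head} omits the last step and adds $x_{k+1}$ to $E_1$ and $w_{k+1}$ to $E_2$. Its \emph{tail} omits the first step and adds $w_1$ to $E_1$ and $x_1$ to $E_2$. The argument of Example~\ref{ex:four} applies at both ends.

\begin{lemma}\label{lem:jump}
Let $\pi$ be a path of length $k+1\ge2$. Then
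\begin{enumerate}
\item[(a)] $\lambda(\pi)=\lambda(\head\pi)$ or $\lambda(\pi)>2k-\lambda(\head\pi)$, and
\item[(b)] $\lambda(\pi)=1+\lambda(\tail\pi)$ or $\lambda(\pi)<1-\lambda(\tail\pi)$.
\end{enumerate}
In particular, the equality in (a) holds if $\lambda(\head\pi)\le k-1$, and the equality in (b) holds if $\lambda(\tail\pi)\ge1$.
\end{lemma}

Thus, when a path is extended, the outcome either stays where it is or jumps past its own mirror image in the old endpoint. The new step has length one, so there is no room for a jump once the outcome is at least one step away from that endpoint.

\subsection{Guarantees and Equal Treatment of Equals}

We return to any number of agents. Among all paths of length one, choose one that splits its contested object most unevenly, and let the disadvantaged agent claim one more object at a time. A jump at the first extension would produce an even more uneven split. After that, there is no room for jumps. Her share therefore never changes, which gives our main result. Complete proofs appear in the appendix.

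\begin{theorem}\label{thm:half}
Let $f$ be efficient and weakly strategyproof, and let $i,j$ be two agents with $k=\min\{q_i,q_j\}\ge2$. Then there is a profile at which $i$ and $j$ have the same set $C$ of top $k$ objects, one of them receives less than $1/2$ from $C$ in total, and the other receives more than $k-1/2$.
\end{theorem}

If all agents demand $q\ge2$ objects, it follows that at most one agent is guaranteed half an object from her top $q$. At the profile that we construct, VER gives each of the two agents $q/2$ from $C$. Under $f$, the ratio of their shares is below $1/(2q-1)$.

The constant $1/2$ cannot be lowered. Let two agents divide $2q$ objects equally and fix $\delta\in[0,1/2)$. The \emph{$\delta$-concession rule} starts by giving agent 1 her top $q$ objects $T$ and agent 2 the rest. Let $x$ be the best object in $T$ and $w$ the worst object outside $T$, both according to agent 2. If $x\succ_2w$, then agent 2 receives a share $\delta$ of $x$ in exchange for a share $\delta$ of $w$.

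\begin{proposition}\label{prop:tight}
The $\delta$-concession rule is efficient and weakly strategyproof, and it always gives each agent at least $\delta$ from her top $q$ objects.
\end{proposition}

When demands are equal, the disadvantaged agent in Theorem~\ref{thm:half} would prefer to split all objects evenly with her rival. Under equal treatment of equals, she can bring this about by copying the rival's report.

\begin{theorem}\label{thm:demands}
For every demand vector, the following are equivalent.
\begin{enumerate}
\item[(i)] Some efficient and weakly strategyproof rule satisfies equal treatment of equals.
\item[(ii)] Some efficient and weakly strategyproof rule is weakly \sd-envy-free.
\item[(iii)] Some efficient and weakly strategyproof rule is \sd-envy-free.
\item[(iv)] No two agents have the same demand greater than one.
\end{enumerate}
\end{theorem}

No axiom in (i) is redundant for the impossibility. VER fails only weak strategyproofness, random priority fails only efficiency, and serial dictatorship fails only equal treatment.

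\subsection{Dictatorship up to One Object}

The profile in Theorem~\ref{thm:half} depends on the rule. With slightly larger demands, Lemma~\ref{lem:jump} controls all paths. The reason is that the head and the tail of a path of length three cannot favor different agents.

Suppose that $n=2$. We call agent $d$ a \emph{dictator up to one object} if the following holds for every set $T$ of $q_d$ objects and every report of the other agent. Let $t$ be the other agent's best object in $T$. Then $d$ has a report that gives her all of $T\setminus\{t\}$ and a positive share of $t$.

\begin{theorem}\label{thm:dictator}
Let $n=2$, $m=q_1+q_2$, $\min\{q_1,q_2\}\ge3$, and $\max\{q_1,q_2\}\ge4$. Then every efficient and weakly strategyproof rule has a dictator up to one object.
\end{theorem}

The concession rules show that the exception for one object is needed. It disappears under a stronger incentive requirement.

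\begin{corollary}\label{cor:exact}
Under the assumptions of Theorem~\ref{thm:dictator}, the only efficient and \ld-strategyproof rules are the two deterministic serial dictatorships.
\end{corollary}

With more agents, a third party's report may decide who wins a conflict. But some agent still has to win it. Let $n$ be even and let all demands equal $q$. A profile is \emph{polarized} if the agents form pairs and each pair has its own $2q$ objects, with the following properties. Both members rank the same $q$ of these objects first and the other $q$ next, and they rank each of the two blocks in opposite orders.

\begin{theorem}\label{thm:polarized}
Let $q\ge3$. At every polarized profile, every efficient and weakly strategyproof rule gives one agent of each pair less than $1$ from her top $q$ objects in total.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:half}, \ref{thm:dictator}, and~\ref{thm:polarized} hold even if weak strategyproofness is required only for lies that exchange two adjacent objects. The fitting preferences for a path are the linear extensions of a partial order, so they are connected by such exchanges. The two reports compared in the proof of Lemma~\ref{lem:jump} differ by one such exchange.
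\end{remark}

\section{Constraints on Bundles}\label{sec:constraints}

Constraints change the problem in two ways. They remove allocations that a rule could choose, and they remove allocations that could dominate its choice. In this section, a rule must return a feasible allocation, and efficiency means that no feasible allocation dominates it.

\subsection{Objects of Several Types}

In a \emph{typed problem}, there are $k$ types with $n$ objects each, and every agent must receive a total of $1$ from every type. For example, each employee may need one office and one parking space. Agents rank all objects in a single order, as before. A path respects the constraints if every step exchanges two objects of the same type and $E_1$ and $E_2$ each contain one object of every remaining type. These paths suffice for our argument.

\begin{proposition}\label{prop:types}
In a typed problem with $n\ge2$ agents and $k\ge2$ types, the conclusion of Theorem~\ref{thm:half} holds for every efficient and weakly strategyproof rule and every two agents. No such rule satisfies equal treatment of equals.
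\end{proposition}

\subsection{Matroid Constraints}

More generally, let the feasible bundles be the bases of a matroid $M$ on $O$. This covers fixed demands, types, and nested quotas on categories of objects. We now allow copies of objects. A \emph{market} for $M$ consists of a number of agents $n$ and a supply vector $s\in\mathbb Z_+^O$. An allocation is feasible if every row is a convex combination of indicator vectors of bases and column $o$ sums to at most $s_o$. We only consider markets that have a feasible allocation.

\begin{theorem}\label{thm:matroid}
For every matroid $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every market for $M$ admits an efficient and weakly strategyproof rule that satisfies equal treatment of equals.
\item[(ii)] Every market for $M$ admits an efficient, weakly strategyproof, and \sd-envy-free rule.
\item[(iii)] Any two bases $A,B$ of $M$ satisfy $|A\setminus B|\le1$.
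\end{enumerate}
\end{theorem}

Under (iii), an agent either adds one object to a fixed bundle or removes one object from a fixed bundle. Both cases reduce to unit demand. Among matroid constraints, then, the compromise of \citet{BM01} is available in every market only when each agent faces a single choice.

\section{Extension to Unit Demand}\label{sec:unit}

Our results also bear on agents who receive a single object.

\paragraph{Ex-ante quotas}
Let two agents with unit demand share four objects, each of which may be assigned with probability at most $1/2$. Doubling all probabilities turns this into the problem with demands $q_1=q_2=2$. By Theorem~\ref{thm:demands}, no rule for this problem is efficient, is weakly strategyproof, and treats equals equally. So even for unit demand and strict preferences, no rule that handles the same constraints as VER has all three properties.

\paragraph{Manipulation by pairs}
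A rule is \emph{manipulable by a pair} if, at some profile, two agents can change their reports so that each obtains an allotment that strictly stochastically dominates her truthful one. Two agents with the same preference act like one agent with demand two.

\begin{corollary}\label{cor:pairs}
For $n\ge4$ agents with unit demand, every efficient rule that satisfies equal treatment of equals is manipulable by a pair.
\end{corollary}

\paragraph{Limits of the method}
We do not know whether efficiency, equal treatment of equals, and weak strategyproofness are compatible for unconstrained unit demand with indifferences. Impossibility is known for envy-free rules \citep{KS06}, for extensions of the probabilistic serial rule \citep{ALR17}, and for anonymous and neutral rules in the larger domain of voting \citep{BBEG18}. We also leave open the case of multi-unit demand in large markets where every object has many copies. Our argument needs two agents who divide a fixed supply with more than one contested object. In those two settings, third parties generally hold part of such a supply, and efficiency does not fix their shares.

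\appendix
\section*{APPENDIX}

\section{Proofs From Section~\ref{sec:main}}

We use the following \emph{mirror symmetry}. Exchange the names of the two agents, exchange $E_1$ and $E_2$, and reverse the order of the steps. This maps paths to paths and preserves fitting and canonical preferences. On a path of length $k$, it replaces $\lambda$ by $k-\lambda$. It also exchanges heads and tails.

\begin{proof}[Proof of Lemma~\ref{lem:value}]
We first show that every efficient allocation $p$ at a $\pi$-profile has the form $p^\pi(\lambda)$. All objects in $D$ are fully allocated. Efficiency implies that
\begin{equation}\label{eq:swap}
\text{there are no $o,o'$ such that agent 1 holds $o$, agent 2 holds $o'$, $o'\succ_1o$, and $o\succ_2o'$,}
\end{equation}
since the agents could otherwise exchange small shares of $o$ and $o'$.

By symmetry, assume that $\succ_1$ is canonical. Suppose that agent 2 holds some $e\in E_1$. Agent 1 prefers $e$ to all objects in $C\cup E_2$, and agent 2 prefers all of these objects to $e$. By~\eqref{eq:swap}, agent 1 holds none of them. Her total is then less than $|E_1|+|W|=q_1$, a contradiction.

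Suppose that agent 1 holds some $e\in E_2$. She prefers all objects in $E_1\cup W$ to $e$, and agent 2 prefers $e$ to all of them. So agent 2 holds none of them, and her total is less than $|E_2|+|C|=q_2$, again a contradiction. Hence, each agent $i$ receives all of $E_i$.

For $j<j'$, \eqref{eq:swap} excludes that agent 1 holds $x_j$ while agent 2 holds $x_{j'}$. Thus, $p(2,x_j)=c_j(\lambda)$ for all $j$, where $\lambda=p(2,C)$. It also excludes that agent 2 holds $w_j$ while agent 1 holds $w_{j'}$. Thus, $p(1,w_j)=c_j(\lambda')$ for all $j$, where $\lambda'=p(1,W)$. Agent 1 receives $k$ from $C\cup W$, so $\lambda'=\lambda$ and $p=p^\pi(\lambda)$.

Every fitting preference ranks $x_j$ above $w_j$ for all $j$. So agent 2 strictly \sd-prefers larger $\lambda$, and agent 1 strictly \sd-prefers smaller $\lambda$. If two $\pi$-profiles differ in the report of one agent, $f$ must choose the same $\lambda$ at both. Otherwise, that agent could manipulate at one of them. Finally, fix a profile of two canonical preferences. Every $\pi$-profile can be turned into this one by changing one report at a time, starting with the non-canonical report if there is one. All intermediate profiles are $\pi$-profiles.
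\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Let $E_1,E_2$ be the sets of $\pi$, each in some fixed order. Consider the following preferences.
\[
\begin{array}{ll}
\succ_1: & E_1,\ x_{k+1},\ x_k,\dots,x_1,\ w_1,\dots,w_k,\ w_{k+1},\ E_2\\
\succ_2: & E_2,\ x_1,\dots,x_k,\ w_{k+1},\ x_{k+1},\ w_k,\dots,w_1,\ E_1\\
\succ_2': & E_2,\ x_1,\dots,x_k,\ x_{k+1},\ w_{k+1},\ w_k,\dots,w_1,\ E_1
\end{array}
\]
The preference $\succ_1$ is canonical for both $\pi$ and $\head\pi$. Moreover, $\succ_2$ fits $\head\pi$ and $\succ_2'$ fits $\pi$. Let $\lambda=\lambda(\head\pi)$ and $\lambda'=\lambda(\pi)$. Since $p^{\head\pi}$ agrees with $p^\pi$ on $[0,k]$, Lemma~\ref{lem:value} gives
\[
f(\succ_1,\succ_2)=p^\pi(\lambda)\qquad\text{and}\qquad f(\succ_1,\succ_2')=p^\pi(\lambda').
\]
Under both $\succ_2$ and $\succ_2'$, agent 2 strictly \sd-prefers larger parameters within $[0,k]$. So if $\lambda'\le k$, weak strategyproofness implies $\lambda'=\lambda$.

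Now let $\lambda'=k+\mu$ with $\mu>0$. Reporting $\succ_2'$ instead of $\succ_2$ changes the allotment of agent 2 by the non-zero vector
\[
\sum_{j=1}^k\bigl(1-c_j(\lambda)\bigr)\bigl(\mathbf 1_{x_j}-\mathbf 1_{w_j}\bigr)+\mu\bigl(\mathbf 1_{x_{k+1}}-\mathbf 1_{w_{k+1}}\bigr).
\]
Consider its partial sums in the order $\succ_2$. They rise from $0$ to $k-\lambda$ along $x_1,\dots,x_k$. They equal $k-\lambda-\mu$ at $w_{k+1}$ and $k-\lambda$ at $x_{k+1}$. They then fall to $0$ along $w_k,\dots,w_1$. If $\mu\le k-\lambda$, all of them are non-negative and agent 2 can manipulate. Hence, $\mu>k-\lambda$, that is, $\lambda'>2k-\lambda$. This proves (a).

By mirror symmetry, $k+1-\lambda(\pi)$ either equals $k-\lambda(\tail\pi)$ or exceeds $k+\lambda(\tail\pi)$. This is (b). The last assertion follows from $0\le\lambda(\pi)\le k+1$.
\end{proof}

The next lemma reduces problems with many agents to problems with two.

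\begin{lemma}\label{lem:isolate}
Let $N$ be partitioned into groups. Suppose that there are pairwise disjoint sets $D_G\subseteq O$, one for each group $G$, such that $|D_G|=\sum_{i\in G}q_i$ and every member of $G$ ranks $D_G$ above all other objects. Then $p(i,D_G)=q_i$ for every efficient allocation $p$, every group $G$, and every $i\in G$.
\end{lemma}

\begin{proof}
The part of $D_G$ that $p$ does not assign to $G$ has total mass $\sum_{i\in G}(q_i-p(i,D_G))$. Define $p'$ by letting each $i\in G$ keep her shares in $D_G$, removing her other shares, and giving her $q_i-p(i,D_G)$ from this part. Then $p'$ is an allocation, $p'(i)\ge p(i)$ on $D_G$, and $p'(i,D_G)=q_i$. So $p'(i)\succsim_i^{\sd}p(i)$ for all $i$. Efficiency implies $p'=p$.
\end{proof}

Suppose that $\{i,j\}$ is a group with set $D$, and fix reports of all other agents as in Lemma~\ref{lem:isolate}. Let $i$ and $j$ report arbitrary orders on $D$, followed by a fixed order on $O\setminus D$. An efficient and weakly strategyproof rule then induces a rule for dividing $D$ between $i$ and $j$. This \emph{induced rule} is efficient and weakly strategyproof, because any dominating allocation or manipulation would also be one in the original problem.

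\begin{proof}[Proof of Theorem~\ref{thm:half}]
Call the two agents 1 and 2, place every other agent in a group of her own, and pass to the induced rule. Let $\mu$ be the minimum of $\min\{\lambda(e),1-\lambda(e)\}$ over all paths $e$ of length one. Then $\mu\le1/2$ and
\begin{equation}\label{eq:extreme}
\mu\le\lambda(e)\le1-\mu\quad\text{for every path $e$ of length one.}
\end{equation}
By mirror symmetry, we may assume that $\lambda(\pi_1)=\mu$ for some path $\pi_1$ of length one. A path of length less than $k$ has non-empty sets $E_1$ and $E_2$, so we can append a step $(x,w)$ with $x\in E_1$ and $w\in E_2$. This gives paths $\pi_2,\dots,\pi_k$ with $\head\pi_{\ell+1}=\pi_\ell$.

Let $e=\tail\pi_2$. By Lemma~\ref{lem:jump}(b) and~\eqref{eq:extreme},
\[
\lambda(\pi_2)\le1+\lambda(e)\le2-\mu.
\]
This excludes the second alternative in Lemma~\ref{lem:jump}(a), so $\lambda(\pi_2)=\mu$. Since $\mu<1$, the equality in Lemma~\ref{lem:jump}(b) fails. Therefore, $\mu<1-\lambda(e)\le1-\mu$, which gives $\mu<1/2$.

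For $\ell\ge2$, we have $\mu\le\ell-1$. The last assertion of Lemma~\ref{lem:jump} now yields $\lambda(\pi_\ell)=\mu$ for all $\ell\le k$ by induction.

Let $C$ be the set of contested objects of $\pi_k$. One of its sets $E_1,E_2$ is empty, and a canonical preference of the corresponding agent ranks $C$ first. Give the other agent a fitting preference that also ranks $C$ first. This is a $\pi_k$-profile. At this profile, agent 2 receives $\mu$ from $C$ and agent 1 receives $k-\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Fix $T$, and let $Y$ be the set of allotments of agent 2 that place at most $\delta$ on $T$. An allotment in $Y$ with mass $t$ on $T$ lacks mass $t$ outside $T$. It is therefore weakly dominated for agent 2 by $\mathbf 1_{O\setminus T}+t(\mathbf 1_x-\mathbf 1_w)$. Among these, the best choice is $t=\delta$ if $x\succ_2w$ and $t=0$ otherwise. So the rule gives agent 2 an allotment that weakly dominates all of $Y$. Every report of hers leads to an allotment in $Y$, so she cannot manipulate.

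An allocation that agent 1 weakly \sd-prefers to the outcome gives her at least $q-\delta$ from $T$. It thus gives agent 2 an allotment in $Y$. If agent 2 also weakly prefers it, then her allotment is unchanged, and so is the allocation. Hence, the rule is efficient.

The report of agent 1 matters only through its top $q$ objects. If she reports a set $T'\ne T$, she receives at most $q-1+\delta<q-\delta$ from $T$. So she cannot manipulate either.

Agent 1 always receives at least $q-\delta$ from $T$. If $T$ is also the set of top $q$ objects of agent 2, then agent 2 receives $\delta$ from it. Otherwise, one of her top $q$ objects lies outside $T$, and she receives at least $1-\delta$ of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demands}]
Statement (iii) implies (i) and (ii) by the definitions. Suppose that (iv) holds. Let the agents with demand greater than one pick their best available bundles in a fixed order. Then apply the rule of Fact~\ref{fact:ps} to the other agents and the remaining objects. A dominating allocation would have to leave the picked bundles unchanged, by induction along the order, so this rule is efficient. No agent can affect the choices made before her stage, so it is weakly strategyproof. By (iv), envy-freeness only concerns agents with unit demand. Hence, (iii) holds.

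Now suppose that $q_1=q_2=q\ge2$, and let $f$ be efficient and weakly strategyproof. Take the profile from the proof of Theorem~\ref{thm:half}. Listed in the order $x_1,\dots,x_q,w_q,\dots,w_1$ of agent 2, the two allotments are
\[
p(2)=(\mu,0,\dots,0,\ 1,\dots,1,1-\mu)\qquad\text{and}\qquad p(1)=(1-\mu,1,\dots,1,\ 0,\dots,0,\mu),
\]
where $\mu<1/2$. For $1\le t<2q$, the first $t$ entries of $p(2)$ sum to $\mu+\max\{0,t-q\}<t/2$. Let $u$ be the allotment with one half of every object in $D$. Since $p(1)+p(2)=2u$, we obtain
\[
p(1)\succ_2^{\sd}u\succ_2^{\sd}p(2).
\]
So $f$ is not weakly \sd-envy-free. If $f$ satisfied equal treatment of equals, then by Lemma~\ref{lem:isolate}, agent 2 could obtain $u$ by reporting $\succ_1$. This would be a manipulation. Thus, (i) and (ii) each imply (iv).
\end{proof}

For the remaining results, we encode the paths of Section~\ref{sec:paths} by lists. Let $L=(o_1,\dots,o_{q_1+q_2})$ be a list of the objects in $D$. For $1\le\ell\le\min\{q_1,q_2\}$, let $\pi_\ell(L)$ be the path with steps $(o_j,o_{q_1+j})$ for $j=1,\dots,\ell$ and with
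\[
E_1=\{o_{\ell+1},\dots,o_{q_1}\},\qquad E_2=\{o_{q_1+\ell+1},\dots,o_{q_1+q_2}\}.
\]
Every path arises in this way. Let $\rho L=(o_2,\dots,o_{q_1+q_2},o_1)$ be the rotation of $L$. Then
\[
\head\pi_{\ell+1}(L)=\pi_\ell(L)\qquad\text{and}\qquad\tail\pi_{\ell+1}(L)=\pi_\ell(\rho L).
\]

\begin{lemma}\label{lem:rotate}
Let $q_1,q_2\ge3$. For every list $L$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda(\pi_\ell(\rho^tL))=\lambda(\pi_1(\rho^tL))<1$ for all $t\ge0$ and $1\le\ell\le\min\{q_1,q_2\}$.
\item[(b)] $\lambda(\pi_\ell(\rho^tL))>\ell-1$ for all $t\ge0$ and $2\le\ell\le\min\{q_1,q_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'$ be any list with $\lambda(\pi_2(L'))\le1$. By Lemma~\ref{lem:jump}(a), $\lambda(\pi_3(L'))\le1$. If $\lambda(\pi_2(\rho L'))\ge1$, then Lemma~\ref{lem:jump}(b) would give $\lambda(\pi_3(L'))\ge2$. Hence,
\[
\lambda(\pi_2(L'))\le1\quad\text{implies}\quad\lambda(\pi_2(\rho L'))<1.
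\]
Since $\rho$ has finite order, the numbers $\lambda(\pi_2(\rho^tL))$ are either all less than $1$ or all greater than $1$.

In the first case, let $L'$ be any rotation of $L$. Then $\lambda(\pi_2(L'))<1\le2-\lambda(\pi_1(L'))$, so Lemma~\ref{lem:jump}(a) gives $\lambda(\pi_2(L'))=\lambda(\pi_1(L'))$. The last assertion of that lemma gives the same value for all larger $\ell$. This is (a).

In the second case, the inequality in (b) holds for $\ell=2$. If it holds for some $\ell$ with $2\le\ell<\min\{q_1,q_2\}$ and all rotations $L'$ of $L$, then Lemma~\ref{lem:jump}(b) gives $\lambda(\pi_{\ell+1}(L'))=1+\lambda(\pi_\ell(\rho L'))>\ell$. So (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}]
Let $\mathcal L$ be the set of lists that satisfy Lemma~\ref{lem:rotate}(a). It is closed under rotation, and whether $L$ belongs to it depends only on the path $\pi_2(L)$. If $q_1\ge4$, this path does not change when we exchange the entries in positions $3$ and $4$. If $q_2\ge4$, the same holds for positions $q_1+3$ and $q_1+4$. So $\mathcal L$ is also closed under an exchange of two adjacent positions. This exchange and the rotation generate all permutations of the positions. Hence, $\mathcal L$ contains all lists or none. That is, the paths of length two either all have value less than $1$ or all have value greater than $1$.

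By mirror symmetry, assume the former. Then every path has value less than $1$ by Lemma~\ref{lem:rotate}(a). We show that agent 1 is a dictator up to one object. Let $T$ be a set of $q_1$ objects, let $\succ_2$ be any report, and let $T_2$ be its top $q_2$ objects. If $T\cap T_2=\emptyset$, then agent 1 receives $T$ by ranking it first, by Lemma~\ref{lem:isolate}. Otherwise, let
\[
C=T\cap T_2,\qquad W=O\setminus(T\cup T_2),\qquad E_1=T\setminus C,\qquad E_2=T_2\setminus C.
\]
Then $|W|=|C|$. Number the objects of $C$ from best to worst and those of $W$ from worst to best according to $\succ_2$. This defines a path $\pi$ that $\succ_2$ fits, and $x_1$ is the best object in $T$ for agent 2. By reporting a canonical preference for $\pi$, agent 1 receives all of $T\setminus\{x_1\}$ and a share $1-\lambda(\pi)>0$ of $x_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Serial dictatorships have both properties. Conversely, let $f$ have both properties. Then $f$ is weakly strategyproof, and we may name the agents as in the last paragraph of the previous proof.

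Let $e$ be a path with the single step $(x,w)$. Give agent 2 a canonical preference. Her top object $t$ lies in $E_2$. Give agent 1 a fitting preference with top object $x$. Agent 1 then receives a share $1-\lambda(e)$ of $x$. By Theorem~\ref{thm:dictator}, applied to a set $T$ that contains $x$ and $t$, she has a report that gives her all of $x$. So \ld-strategyproofness implies $\lambda(e)=0$.

By Lemma~\ref{lem:rotate}(a), all paths have value $0$. The previous proof now shows that agent 1 can obtain any set of $q_1$ objects with certainty against any report. By weak strategyproofness, she always receives her top $q_1$ objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
Use the pairs as the groups in Lemma~\ref{lem:isolate}. Fix one pair and consider its induced rule, keeping all other reports and the pair's rankings of all other objects as in the given profile. The preferences of the pair are canonical for a path $\pi_q(L)$ whose contested objects are their common top $q$. By Lemma~\ref{lem:rotate}, its value is less than $1$ or greater than $q-1$. So one of the two agents receives less than $1$ from these objects.
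\end{proof}

\section{Proofs From Sections~\ref{sec:constraints} and~\ref{sec:unit}}

\begin{proof}[Proof of Proposition~\ref{prop:types}]
Call the two agents 1 and 2. Let $D$ contain two objects of every type, and let each other agent rank a private set with one object of every type first. The proof of Lemma~\ref{lem:isolate} applies if we refill the allotments separately for each type. So it suffices to consider two agents who divide $D$.

We use only paths that respect the constraints. Heads, tails, and mirror images of such paths respect the constraints as well, and such a path of length less than $k$ can be extended by a step of an unused type.

Let $p$ be efficient at a $\pi$-profile. Consider a type that consists of $a\in E_1$ and $b\in E_2$. If agent 2 held $a$, then agent 1 would hold $b$, and exchanging small shares would be feasible and benefit both. So each agent $i$ receives $E_i$. By feasibility, $p(2,w_j)=1-p(2,x_j)$ for all $j$. Suppose that $p(2,x_j)<1$ and $p(2,x_{j'})>0$ for some $j<j'$. For small $\epsilon>0$, add
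\[
\epsilon\bigl(\mathbf 1_{x_j}-\mathbf 1_{x_{j'}}\bigr)+\epsilon\bigl(\mathbf 1_{w_{j'}}-\mathbf 1_{w_j}\bigr)
\]
to the allotment of agent 2 and subtract it from that of agent 1. The result is feasible. Since $x_j\succ_2x_{j'}$ and $w_{j'}\succ_2w_j$, while agent 1 ranks both pairs in the opposite way, it dominates $p$. This contradiction shows that $p=p^\pi(\lambda)$ for some $\lambda$.

This was the only use of efficiency in the proofs of Lemmas~\ref{lem:value} and~\ref{lem:jump} and in the two-agent part of the proof of Theorem~\ref{thm:half}. These proofs therefore apply to the paths that respect the constraints. As in the proof of Theorem~\ref{thm:demands}, equal treatment of equals would allow agent 2 to manipulate by copying the report of agent 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Statement (ii) implies (i) by the definitions.

We show that (i) implies (iii). If (iii) fails, repeated basis exchange gives bases $A,B$ with $|A\setminus B|=2$. Let $K=A\cap B$ and $D=(A\cup B)\setminus K$. Consider the market with two agents and supply $s=\mathbf 1_A+\mathbf 1_B$. Total supply equals total demand, and no entry of a feasible allocation exceeds $1$. So both agents receive all of $K$, and they divide the four objects of $D$. We let their preferences vary only on $D$.

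The feasible bundles within $D$ are the bases of the matroid $(M/K)|D$. It has rank two and the disjoint bases $A\setminus B$ and $B\setminus A$. Hence, it has no loops, and each of its parallel classes has at most two elements. Its base polytope consists of all $y\in\mathbb R_+^D$ with total $2$ and at most $1$ on each parallel class.

If all classes are singletons, the market is the unconstrained problem with $q_1=q_2=2$. Then Theorem~\ref{thm:demands} shows that (i) fails. If some class has two elements, each agent must receive exactly $1$ from this class and thus exactly $1$ from the other two objects. Every such allocation is feasible. So the market is a typed problem with two types, and Proposition~\ref{prop:types} shows that (i) fails.

Finally, we show that (iii) implies (ii). This is trivial if $M$ has only one basis. Otherwise, let $K\cup\{a\}$ and $K\cup\{b\}$ be distinct bases. By (iii), every further basis has the form $K\cup\{c\}$ with $c\notin K\cup\{a,b\}$ or the form $(K\cup\{a,b\})\setminus\{c'\}$ with $c'\in K$. Bases of these two forms differ in two elements, so at most one form occurs. There are thus two cases.

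In the first case, the bases are the sets $K\cup\{o\}$ for $o$ in some set $J$. Every market is then a unit-demand problem on $J$ with integer capacities. After deleting objects with zero supply, Fact~\ref{fact:ps} applies.

In the second case, the bases are the sets $K'\setminus\{o\}$ for some set $K'$ and all $o$ in some set $J\subseteq K'$. Describe a feasible allocation $p$ by $z(i,o)=1-p(i,o)$ for $o\in J$. Feasibility says that $z$ is non-negative, its rows sum to $1$, and column $o$ sums to at least $\max\{0,n-s_o\}$. For every upper contour set $U$ of $\succ_i$,
\[
p(i,U)=|U\cap K'|-1+z(i,J\setminus U).
\]
The sets $J\setminus U$ are the upper contour sets of the reversed preference on $J$, up to the trivial sets $\emptyset$ and $J$. So stochastic dominance between allotments $p(i)$ is the same as stochastic dominance between the vectors $z(i)$ for the reversed preference. Applying Fact~\ref{fact:ps} to the reversed preferences, with these minimums and with capacities $n$, gives the required rule.
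\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Let $g$ be an efficient rule with equal treatment of equals that is not manipulable by a pair. Fix a set $D$ of four objects, and let each agent $h\ge5$ rank a private object outside $D$ first. Given two orders on $D$, let agents 1 and 2 report the first and agents 3 and 4 the second, each followed by the same fixed order on $O\setminus D$. Let $p$ be the outcome of $g$. By Lemma~\ref{lem:isolate}, these four agents divide $D$. By equal treatment, $p(1)=p(2)$ and $p(3)=p(4)$.

Define a rule $f$ for two agents with demand two by returning the allotments $2p(1)$ and $2p(3)$. An allocation that dominates this outcome would, after halving, give one that dominates $p$. A manipulation of $f$ would be a manipulation of $g$ by agents 1 and 2 or by agents 3 and 4. If the two orders coincide, then $p(1)=p(3)$. So $f$ is efficient and weakly strategyproof and treats equals equally, which contradicts Theorem~\ref{thm:demands}.
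\end{proof}

\end{document}
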